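\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\inv}{^{-1}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\PGLn}{{\operatorname{PGL}_n}}
\newcommand{\Mn}{{\operatorname{M}_n}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\RMaps}{\operatorname{RMaps}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\numberedpar}{\par\refstepcounter{equation}\medskip
  \noindent{\bf\theequation. }}

\begin{document}

\title[Group actions and the generic point]
  {Group actions on central simple algebras:\\
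   an approach via the generic point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Reichstein and Vonessen proved three theorems about an algebraic
  group $G$ acting geometrically on a central simple algebra $A$. They
  concern the fixed algebra $A^G$, invariant maximal \'etale
  subalgebras, and equivariant splitting fields. We give short proofs
  of all three, which use no rational quotients, sections, stable
  models or properties of reductive groups. The main step is a linear
  algebra argument showing that $A^G$ is always a form of the algebra
  of matrices fixed by the stabilizer of the generic point of the
  associated variety.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero, and
let a linear algebraic group $G$ over $k$ act on a central simple
algebra $A$ of degree~$n$, whose center $\Z(A)$ is a finitely generated
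extension of $k$. Reichstein and Vonessen~\cite{rv} asked how large the
fixed algebra $A^G$ is, whether $G$ preserves a maximal \'etale
subalgebra, and whether $A$ can be split equivariantly. The three main
theorems of~\cite{rv} address these questions by means of birational
invariant theory. In this paper we deduce all three, in their full
generality, from one elementary lemma on semilinear actions.

We first recall the setting. Write $\Mn = \Mn(k)$, and let $\PGLn$ act
on $\Mn$ by conjugation. For an irreducible $\PGLn$-variety $X$, let
$k_n(X)$ be the algebra of $\PGLn$-equivariant rational maps
$X \dashrightarrow \Mn$.

\begin{defn} \label{def.actions}
  (a) The action of $G$ on $A$ is {\em geometric}, with {\em associated
  variety} $X$, if $X$ is an irreducible $G \times \PGLn$-variety and
  $A$ can be identified with $k_n(X)$ in such a way that
  $(ga)(x) = a(g\inv x)$.

  (b) The action is {\em algebraic} if $A = RC\inv$, where $R$ is a
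  $G$-invariant subalgebra which is a union of finite-dimensional
  algebraic representations of $G$, and $C$ is a $G$-invariant
  multiplicative set of central nonzerodivisors of $R$.

  (c) A field extension $L/\Z(A)$ with a compatible $G$-action is a
  {\em $G$-splitting field} if $L \otimes_{\Z(A)} A$ is
  $G$-equivariantly isomorphic to $\Mn(L)$, with $G$ acting entry by
  entry.
\end{defn}

In the theorems below, $G$ acts geometrically on $A$ with associated
variety~$X$. The first of them contains most of the difficulty.

\begin{thm}[{\cite[Theorem 1.4]{rv}}] \label{thm.fixed} \mbox{}
  \begin{itemize}
  \item[\textup{(a)}] For $A^G$ to be central simple of degree $n$, it
    is necessary and sufficient that
    $\Stab_{G \times \PGLn}(x) \subseteq G \times \{1\}$ for $x \in X$
    in general position.
  \item[\textup{(b)}] For some element of $A^G$ to have $n$ distinct
    eigenvalues, it is necessary and sufficient that, for $x \in X$ in
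    general position,
    $\Stab_{G \times \PGLn}(x) \subseteq G \times T_x$ for some torus
    $T_x \subseteq \PGLn$.
  \end{itemize}
\end{thm}

A {\em maximal \'etale subalgebra} of $A$ is an \'etale
$\Z(A)$-subalgebra of dimension $n$. Let $N$ be the normalizer of the
diagonal torus of $\PGLn$, and let $G$ act trivially on $\PGLn/N$.

\begin{thm}[{\cite[Theorem 1.5]{rv}}] \label{thm.etale} \mbox{}
  \begin{itemize}
  \item[\textup{(a)}] Some maximal \'etale subalgebra of $A$ is
    $G$-invariant exactly when $X$ admits a
    $G \times \PGLn$-equivariant rational map to $\PGLn/N$.
  \item[\textup{(b)}] In that case, for $x \in X$ in general position,
    $\Stab_{G \times \PGLn}(x)$ lies in $G \times \N(T_x)$, where
    $\N(T_x)$ is the normalizer of some maximal torus
    $T_x \subseteq \PGLn$.
  \item[\textup{(c)}] No such subalgebra exists if the $G$-orbits in
    general position have codimension less than $n^2 - n$ in $X$.
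  \end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem 1.7]{rv}}] \label{thm.split}
  There is a $G$-variety $X_0$ whose function field is a $G$-splitting
  field for $A$ of transcendence degree $n^2 - 1$ over $\Z(A)$. If the
  action is algebraic, there is an affine $G$-variety with this
  property.
\end{thm}

We shall obtain both parts of Theorem~\ref{thm.fixed} by computing
$A^G$ after an extension of scalars. Let $\Omega$ be an algebraic
closure of $k(X)$, and let $\xi \in X(\Omega)$ be the generic point.

\begin{thm} \label{thm.form}
  Let $H \subseteq \PGLn(\Omega)$ be the projection of the stabilizer
  of $\xi$ in $(G \times \PGLn)(\Omega)$. Then evaluation at $\xi$
  induces an isomorphism of $\Omega$-algebras
  \[ \Omega \otimes_{\Z(A)^G} A^G \simeq \Mn(\Omega)^H \, . \]
\end{thm}

The original proof of Theorem~\ref{thm.fixed} takes place on a regular
model of the rational quotient $X/G$. Part (a) then comes from the
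theory of generically free actions in~\cite{reichstein}. Part (b) comes
from the existence theorem for stable affine models~\cite{rv.stable},
combined with Popov's lemma on extending equivariant maps from closed
orbits~\cite{popov}. The original proofs of Theorems~\ref{thm.etale}
and~\ref{thm.split} use, respectively, homogeneous fiber spaces and the
correspondence between PI-algebras and varieties developed
in~\cite{rv.pi}.

The closest earlier result to Theorem~\ref{thm.form} is
\cite[Theorem 1.1]{rv.tame}. It describes $A^G$ as a form of a
centralizer when the action is {\em tame}, i.e., when the projections
to $\PGLn$ of the stabilizers of general points are conjugate to each
other. Together with Richardson's theorem on stabilizers in general
position~\cite{richardson}, this offers a second route to
Theorem~\ref{thm.fixed}. Its proof again passes to rational quotients
and reduces to the generically free case
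\cite[Lemma 7.4]{reichstein}. Domokos~\cite[Theorem 2.3]{domokos}
constructs equivariant rational maps to representations on which
general stabilizers act trivially, using rational quotients and
Hilbert's Theorem~90. Our argument makes no reduction to free actions
and needs no hypothesis on stabilizers. In particular,
Theorem~\ref{thm.form} covers the non-tame actions of
\cite[Section 5]{rv.tame}.

The ingredients are classical. Lemma~\ref{lem.semilinear} is Artin's
shortest relation argument, familiar from Speiser's lemma and Galois
descent. We apply it to an ideal of denominators, a device borrowed
from Picard--Vessiot theory; cf.~\cite[\S1.3]{ps}. As in Popov's lemma,
the starting point is an equivariant map defined on a single orbit. In
Sections~\ref{sect.etale} and~\ref{sect.split} we keep three
constructions from~\cite{rv}: the embedding of $\PGLn/N$ in a
Grassmannian, the splitting field $k(X)$, and an affine model made of
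tuples of matrices. None of the results from invariant theory
mentioned above is used in our proofs.

\section{Preliminaries}

\numberedpar {\em Conventions.} Algebraic groups are linear, defined
over $k$, and not necessarily connected. We identify such a group
$\Gamma$ with its group of $k$-points, and write $\Gamma(\Omega)$ for
its points over a larger field $\Omega$. Actions on varieties are
regular. A property holds {\em in general position} if it holds at all
$k$-points of a dense open subset.

Besides elementary algebraic geometry and field theory, we need the two
textbook facts recalled in \ref{orbits} and \ref{generic}.

\numberedpar \label{orbits} {\em Orbits.} Over an algebraically closed
field of characteristic zero, an orbit $\Gamma x$ is locally closed,
and the natural map $\Gamma/\Stab_\Gamma(x) \to \Gamma x$ is an
isomorphism of varieties; see \cite[1.8 and 6.7]{borel}.

\numberedpar \label{generic} {\em The generic point.} Let $X$ be an
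irreducible variety, $L = k(X)$, and $\Omega$ an algebraic closure of
$L$. The inclusion $L \subseteq \Omega$ defines a point
$\xi \in X(\Omega)$, which lies in $U(\Omega)$ for every nonempty open
$U \subseteq X$. If $V$ is a finite-dimensional $k$-vector space, the
rational maps $X \dashrightarrow V$ form the space $L \otimes_k V$, and
$a \mapsto a(\xi)$ is its inclusion in $V_\Omega = \Omega \otimes_k V$.

Let $P(x)$ be a condition on a point of $X$, built from polynomial
equations over $k$ by logical connectives and quantifiers over points
of $k$-varieties. By Chevalley's theorem, in the form of quantifier
elimination \cite[\S3.2]{marker}, $P$ defines a constructible subset of
$X$, described by the same equations and inequations over $k$ and over
$\Omega$. A constructible subset contains $\xi$ if and only if it
contains a dense open set. Thus {\em $P(x)$ holds for $x$ in general
position if and only if $P(\xi)$ holds over $\Omega$.}

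\numberedpar {\em Semilinear actions.} Let an abstract group $\Gamma$
act on a field $L$. An additive action of $\Gamma$ on an $L$-vector
space $M$ is {\em semilinear} if
$\gamma(\phi m) = \gamma(\phi)\gamma(m)$ for $\phi \in L$ and
$m \in M$. We allow $M$ to have infinite dimension.

\begin{lem} \label{lem.semilinear}
  Let $\Gamma$ act semilinearly on $M$.
  \begin{itemize}
  \item[\textup{(a)}] If $M$ is spanned by fixed vectors, then so is
    every $\Gamma$-invariant $L$-subspace $M' \subseteq M$.
  \item[\textup{(b)}] Fixed vectors which are linearly independent over
    $L^\Gamma$ are linearly independent over $L$.
  \end{itemize}
\end{lem}

\begin{proof}
  (a) Choose a basis of fixed vectors, so that $\Gamma$ acts
  coordinatewise. Let $0 \ne m \in M'$. Among the nonzero vectors of
  $M'$ whose support lies in that of $m$, take one of smallest support,
  say $u$, scaled to have a coordinate equal to $1$. For
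  $\gamma \in \Gamma$, the vector $\gamma u - u \in M'$ has smaller
  support than $u$, so it is zero. Thus $u$ is fixed. Subtracting a
  suitable multiple of $u$ shrinks the support of $m$, and we conclude
  by induction.

  (b) The linear relations among $r$ fixed vectors form an invariant
  subspace of $L^r$. By (a), it is spanned by relations with
  coefficients in $L^\Gamma$.
\end{proof}

\section{Equivariant rational maps}

Let $\Gamma$ be an algebraic group, $X$ an irreducible
$\Gamma$-variety, and $V$ a finite-dimensional algebraic representation
of $\Gamma$. We keep the notation of \ref{generic}. The formula
\begin{equation} \label{e.action}
  (\gamma a)(x) = \gamma \cdot a(\gamma\inv x)
\end{equation}
defines a semilinear action on $L \otimes_k V$. Its fixed vectors are
the equivariant rational maps $X \dashrightarrow V$. They form a vector
space $\RMaps_\Gamma(X,V)$ over $F = L^\Gamma$.

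\begin{prop} \label{prop.main}
  Let $S$ be the stabilizer of $\xi$ in $\Gamma(\Omega)$. Then
  \[ \Omega \otimes_F \RMaps_\Gamma(X,V) \lra (V_\Omega)^S \, , \qquad
     c \otimes a \longmapsto c \, a(\xi) \, , \]
  is an isomorphism.
\end{prop}

\begin{proof}
  An equivariant rational map $a$ is an equivariant morphism on its
  domain of definition, and remains one over $\Omega$. Hence $S$ fixes
  $a(\xi)$. Injectivity follows from Lemma~\ref{lem.semilinear}(b),
  since $L$-independent vectors of $L \otimes_k V$ are
  $\Omega$-independent in $V_\Omega$.

  To prove surjectivity, let $v \in (V_\Omega)^S$. By \ref{orbits}, the
  rule $f(\gamma\xi) = \gamma v$ defines an equivariant morphism from
  the locally closed set $O = \Gamma(\Omega)\xi$ to $V_\Omega$. Choose
  a nonempty affine open $U \subseteq X$, and write $f = h/q$ on a
  neighborhood of $\xi$ in $O \cap U(\Omega)$, where
  \[ q \in \Omega \otimes_k k[U] \, , \qquad
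     h \in \Omega \otimes_k k[U] \otimes_k V \, , \qquad
     q(\xi) \ne 0 \, . \]
  Multiply $q$ and $h$ by an element of $\Omega \otimes_k k[U]$ which
  is nonzero at $\xi$ and vanishes at the points of $O \cap U(\Omega)$
  outside this neighborhood. Then
  \begin{equation} \label{e.denominator}
    qf = h \quad \text{on all of } O \cap U(\Omega) \, .
  \end{equation}

  From now on we restrict all functions to the set
  $\Sigma = \Gamma\xi$ of translates of $\xi$ by $k$-points of
  $\Gamma$. Like $\xi$, these translates lie in every nonempty open
  subset of $X$ defined over $k$. So
  $\Sigma \subseteq O \cap U(\Omega)$, and every $\phi \in L$ gives a
  function $y \mapsto \phi(y)$ from $\Sigma$ to $\Omega$. Let $B$ be
  the ring of functions $\Sigma \to \Omega$ which are finite sums
  \[ y \longmapsto \sum_i c_i \, \phi_i(y) \, , \qquad
     c_i \in \Omega \, , \ \phi_i \in L \, . \]
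  It is an $L$-vector space, with $\phi \in L$ acting as multiplication
  by the function $y \mapsto \phi(y)$. The group $\Gamma$ acts on $B$
  semilinearly by translation. Since it is transitive on $\Sigma$, the
  fixed vectors are exactly the constant functions, and these span $B$
  over $L$.

  View $B \otimes_k V$ as a space of functions $\Sigma \to V_\Omega$,
  and consider the ideal of denominators
  \[ I = \{ b \in B \mid bf \in B \otimes_k V \} \, . \]
  The action~\eqref{e.action} preserves $B \otimes_k V$ and fixes $f$,
  so $I$ is $\Gamma$-invariant. By~\eqref{e.denominator}, $I$ contains
  $q \ne 0$. Lemma~\ref{lem.semilinear}(a) now shows that $I$ contains
  a nonzero constant. Hence $f \in B \otimes_k V$.

  Finally, choose an $L$-basis $(c_i)$ of $B$ consisting of constants.
  Then
  \[ f(y) = \sum_i c_i \, a_i(y) \qquad (y \in \Sigma) \]
  for unique $a_i \in L \otimes_k V$, almost all zero. As $\Gamma$
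  fixes $f$ and every $c_i$, uniqueness forces it to fix every $a_i$.
  Thus $a_i \in \RMaps_\Gamma(X,V)$, and setting $y = \xi$ gives
  $v = \sum_i c_i \, a_i(\xi)$.
\end{proof}

\begin{example}
  Let the additive group $\Gamma = k^2$ act on $V = k^3$ by
  \[ (s,t) \cdot (v_1, v_2, v_3) = (v_1, \ v_2 + sv_3 + tv_1, \ v_3)
     \, , \]
  and let $X$ be the plane $v_3 = 1$, with generic point
  $\xi = (u,w,1)$. The stabilizers are unipotent lines which vary with
  the first coordinate. So they are neither reductive nor conjugate to
  each other on any dense open set. Here $S$ is the line $s + tu = 0$,
  and $(V_\Omega)^S$ is the plane $v_1 = uv_3$. In accordance with
  Proposition~\ref{prop.main}, this plane is spanned by the values of
  two equivariant maps, the inclusion $X \hookrightarrow V$ and the
  constant $(0,1,0)$.
\end{example}

\section{Proof of Theorems \ref{thm.form} and \ref{thm.fixed}}

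For the rest of the paper, $A = k_n(X)$ is as in the introduction, and
$L$, $\Omega$, $\xi$ are as in \ref{generic}. We let $G \times \PGLn$
act on $\Mn$ through its second factor, and on
$\Mn(L) = L \otimes_k \Mn$ by~\eqref{e.action}. Thus $G$ acts entry by
entry, and $A = \Mn(L)^{\PGLn}$.

The field $K = L^{\PGLn}$ is central in $A$, so
$\dim_K A = n^2 \, [\Z(A) : K]$. On the other hand, $\dim_K A \le n^2$
by Lemma~\ref{lem.semilinear}(b). Hence $K = \Z(A)$, and by the same
lemma multiplication gives an isomorphism of $L$-algebras
\begin{equation} \label{e.split}
  L \otimes_K A \simeq \Mn(L) \, ,
\end{equation}
which is $G \times \PGLn$-equivariant. In particular, the eigenvalues
of $a \in A$ (the roots of its reduced characteristic polynomial) are
those of the matrix $a(\xi)$.

\numberedpar {\em Proof of Theorem~\ref{thm.form}.} Apply
Proposition~\ref{prop.main} with $\Gamma = G \times \PGLn$ and
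$V = \Mn$. Then $\RMaps_\Gamma(X,V) = A^G$, $F = K^G = \Z(A)^G$, and
$(V_\Omega)^S = \Mn(\Omega)^H$. Evaluation at $\xi$ is multiplicative,
so the isomorphism is one of algebras. \qed

\numberedpar {\em Proof of Theorem~\ref{thm.fixed}.} (a) By
\ref{generic}, the condition on stabilizers is equivalent to
$H = \{1\}$. If $H = \{1\}$, then
$\Omega \otimes_F A^G \simeq \Mn(\Omega)$, so $A^G$ is central simple
of degree $n$ over $F$. Conversely, suppose that $A^G$ is central
simple of degree $n$. Its center contains $F$, so
$\dim_\Omega \Mn(\Omega)^H = \dim_F A^G \ge n^2$. Thus $H$ fixes every
matrix, and $H = \{1\}$.

\smallskip
(b) Write $\disc(v)$ for the discriminant of the characteristic
polynomial of a matrix $v$. Over an algebraically closed field, the
stabilizers in $\PGLn$ of the matrices with $\disc(v) \ne 0$ are the
conjugates of the diagonal torus, and every torus lies in one of these.
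So a torus $T_x$ as in the theorem exists if and only if
\[ \Stab_{G \times \PGLn}(x) \text{ fixes some matrix } v
   \text{ with } \disc(v) \ne 0 \, . \]
By \ref{generic}, this holds in general position if and only if $\disc$
does not vanish identically on $\Mn(\Omega)^H$. Let $a_1, \dots, a_r$
be an $F$-basis of $A^G$. By Theorem~\ref{thm.form}, the last condition
says that
\[ \disc\bigl(t_1 a_1(\xi) + \dots + t_r a_r(\xi)\bigr)
   \in \Omega[t_1, \dots, t_r] \]
is a nonzero polynomial. Since $F$ is infinite, this happens if and
only if the polynomial is nonzero at some point of $F^r$, that is, if
and only if some element of $A^G$ has $n$ distinct eigenvalues. \qed

\section{Proof of Theorem \ref{thm.etale}} \label{sect.etale}

(a) Regard the algebra $\Delta$ of diagonal matrices as a point of the
Grassmannian of $n$-dimensional subspaces of $\Mn$. Its stabilizer in
$\PGLn$ consists of the classes of monomial matrices, and so equals
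$N$. By \ref{orbits}, we may identify $Y = \PGLn/N$ with the orbit of
$\Delta$.

A rational map $\varphi \colon X \dashrightarrow Y$ is an $L$-point of
$Y$, i.e., an $L$-subspace $E' \subseteq \Mn(L)$ which becomes
conjugate to $\Delta_\Omega$ over $\Omega$. These subspaces are exactly
the $n$-dimensional \'etale $L$-subalgebras of $\Mn(L)$, because over
$\Omega$ such a subalgebra is spanned by $n$ nonzero orthogonal
idempotents. Explicitly, $\varphi(x)$ is the span of the values at $x$
of a basis of $E'$. Hence for $\gamma \in G \times \PGLn$, the subspace
$\gamma E'$ corresponds to the map
$x \mapsto \gamma\varphi(\gamma\inv x)$. So $\varphi$ is equivariant if
and only if $E'$ is invariant under both $\PGLn$ and $G$.

By~\eqref{e.split} and Lemma~\ref{lem.semilinear}(a), the map
$E \mapsto E' = L \otimes_K E$ is a bijection from the $K$-subspaces of
$A$ to the $\PGLn$-invariant $L$-subspaces of $\Mn(L)$, with inverse
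$E' \mapsto E' \cap A$. It commutes with $G$, and $E$ is an
$n$-dimensional \'etale subalgebra if and only if $E'$ is. Thus the
$G$-invariant maximal \'etale subalgebras of $A$ correspond bijectively
to the $G \times \PGLn$-equivariant rational maps
$X \dashrightarrow Y$.

\smallskip
(b) Let $\varphi$ be such a map. Its domain of definition $U$ is an
invariant dense open subset of $X$. The stabilizer of $x \in U$ is
contained in that of $\varphi(x) = pN$, which is $G \times pNp\inv$.

\smallskip
(c) Suppose that $\varphi \colon U \to Y$ is as in (b). Since $\PGLn$
permutes its fibers transitively, they all have codimension
$\dim Y = n^2 - n$. Each $G$-orbit in $U$ lies in a fiber, and so has
codimension at least $n^2 - n$. \qed

\section{Proof of Theorem \ref{thm.split}} \label{sect.split}

By~\eqref{e.split}, $L = k(X)$ is a $G$-splitting field for $A$. To
prove the first assertion with $X_0 = X$, it remains to compute
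$\trdeg_K L$.

Theorem~\ref{thm.form}, applied to the trivial group in place of $G$,
shows that the stabilizer of $\xi$ in $\PGLn(\Omega)$ fixes every
matrix, and hence is trivial. So $O = \PGLn(\Omega)\xi$ is an
irreducible $\Omega$-variety of dimension $n^2 - 1$. Restricting
functions to $O$ embeds $L$ in $\Omega(O)$, equivariantly for $\PGLn$,
and sends each $\phi \in K$ to the constant $\phi(\xi)$. Let $L'$ be
the image of $L$. Since $O$ is locally closed in $X_\Omega$, the field
$\Omega(O)$ is generated by $L'$ and the field of constants $\Omega$.
The constants are $\PGLn$-fixed, so by Lemma~\ref{lem.semilinear}(b),
$L'$ and $\Omega$ are linearly disjoint over $K$. Therefore
\[ \trdeg_K L = \trdeg_\Omega \Omega(O) = n^2 - 1 \, . \]

Now suppose that the action is algebraic, and write $A = RC\inv$ as in
Definition~\ref{def.actions}(b). By what we have just proved, it is
enough to find an affine associated variety. Let $L_0 \subseteq L$ be
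the field generated over $k$ by the entries of the elements of
$R \subseteq \Mn(L)$. Then $A = RC\inv \subseteq \Mn(L_0)$. As a
subfield of $L$, the field $L_0$ is finitely generated over $k$. Hence
it is already generated by the entries of the elements of a
finite-dimensional $G$-representation $W \subseteq R$. The rational map
\[ X \dashrightarrow \Hom_k(W, \Mn) \, , \qquad
   x \longmapsto \bigl(a \mapsto a(x)\bigr) \, , \]
is equivariant for the linear action
$((g,p)\lambda)(a) = p \, \lambda(g\inv a) \, p\inv$ of
$G \times \PGLn$ on the target. The closure $X_0$ of its image is thus
an irreducible affine $G \times \PGLn$-variety, with function field
$L_0$. Since
\[ k_n(X_0) = \Mn(L_0)^{\PGLn} = \Mn(L_0) \cap A = A \, , \]
compatibly with the action of $G$, it is an associated variety. \qed

\end{document}
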